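\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\blunt}{\mathrel{\vdash\!\!\dashv}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\title{Global Markov properties of It\^o processes with correlated, state-dependent and degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
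\maketitle

\begin{abstract}
We prove a global Markov property for nonlinear It\^o processes with respect to directed correlation graphs. The diffusion matrix may be nondiagonal, singular and state-dependent. We require that its block on the conditioning set has a constant null space. Then $m$-separation implies conditional independence of sample paths, also within feedback loops, and $\mu$-separation implies local independence. A special case is a conjecture of Mogensen and Hansen on correlated errors. We show by example that the conjecture needs an integrability condition if graphs are defined pairwise, and that for singular noise the Lipschitz condition on the drift cannot be relaxed to a H\"older condition.
\end{abstract}

\section{Introduction}

A local independence graph records which coordinates of a stochastic process enter the dynamics of which others \citep{schweder,didelez,MH20}. Its usefulness rests on a global Markov property, by which separation in the graph implies independence in the process. Mogensen, Malinsky and Hansen \citep{MMH} proved such a property, under integrability conditions, for It\^o processes with a constant diagonal diffusion coefficient. Mogensen and Hansen \citep{MH} introduced directed correlation graphs to accommodate correlated errors. They proved the global Markov property for Ornstein-Uhlenbeck processes with a nonsingular diffusion matrix and a Gaussian initial value, and they conjectured that it holds for general drifts.

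A parallel literature studies conditional independence of entire sample paths. Lacker, Ramanan and Wu \citep{LRW} obtain a Markov random field property when the diffusion coefficient of each coordinate depends on that coordinate alone. Boeken and Mooij \citep{BM} prove a Markov property for a large class of Lipschitz equations in terms of $\sigma$-separation \citep{FM}, and they also treat local independence. Kempf, Kilbertus and Manten \citep{KKM} apply $\sigma$-separation to a graph with a past and a future copy of each node. Under $\sigma$-separation, conditioning never blocks a walk that stays within a strongly connected component, so the independencies inside a feedback loop are missed. The ordinary criterion, $d$- or $m$-separation, does find them, but it is not valid for general nonlinear cyclic systems \citep{spirtes}. Boeken and Mooij prove its validity for a class of equations with additive Brownian noise. This is the result closest to ours, and it has priority where the settings overlap.

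We prove that $m$-separation and $\mu$-separation remain valid when feedback also acts through the diffusion coefficient and when the noise is degenerate (Theorem \ref{thm:main}). The coordinates that are not conditioned on may degenerate in any way. For the conditioning set, the null space of the diffusion matrix must not vary with the state. This covers all positive definite diffusion matrices of class $C^1$, with a path-dependent drift and no Novikov condition, and it covers Langevin equations with multiplicative noise and ordinary differential equations with random initial values. To our knowledge, the Markov property inside feedback loops has not been shown before for diffusion coefficients that depend on other coordinates.

In Section \ref{sec:LI} we define the processes, and in Section \ref{sec:graphs} we define the graphs and state the theorem. Section \ref{sec:ass} settles the conjecture of \citep{MH} in its original, pairwise formulation and gives two counterexamples. The appendices contain the main proof.

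\section{Local independence}
\label{sec:LI}

We begin with a small system that has the features we want to handle.

\begin{exmp}
\label{ex:cycle}
Let four coordinates form the cycle $\alpha\to\gamma\to\beta\to\delta\to\alpha$. Writing $j$ for the predecessor of $i$, let
$$
\md X^i_t=b_i(X^i_t,X^j_t)\md t+s_i(X^i_t,X^j_t)\md W^i_t ,
$$
with smooth Lipschitz coefficients, $s_\gamma,s_\delta>0$, and independent, integrable initial values. The Brownian motions $W^\alpha$ and $W^\gamma$ may be correlated, and so may $W^\beta$ and $W^\delta$, but the two pairs are independent. Suppose that we observe $X^\gamma$ and $X^\delta$. Does observing $X^\alpha$ as well improve our estimate of $X^\beta$?

The graph is strongly connected, so $\sigma$-separation gives no answer. Nor can we decouple the coordinates by Girsanov's theorem, since the quadratic variation of $X^\gamma$ reveals $s_\gamma(X^\gamma,X^\alpha)$ exactly. Theorem \ref{thm:main} shows that the answer is no: the paths of $X^\alpha$ and $X^\beta$ are conditionally independent given those of $X^\gamma$ and $X^\delta$.
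\end{exmp}

\subsection{It\^o processes}

Let $V$ be a finite set and let $\mathcal X\subseteq\R^V$ be a product of open intervals. We work on a filtered probability space that satisfies the usual conditions and carries an $m$-dimensional standard Brownian motion $W$.

\begin{defn}[Admissible It\^o process]
\label{def:ito}
A continuous adapted process $X=(X_t)_{t\ge0}$ with values in $\mathcal X$ is \emph{admissible} if
\begin{equation}
\label{eq:model}
\md X_t=\lambda_t\md t+\sigma(X_t)\md W_t,\qquad \lambda_t=b(X_t)+\sigma(X_t)\theta_t ,
\end{equation}
where $\sigma:\mathcal X\to\R^{V\times m}$ is continuously differentiable, $b:\mathcal X\to\R^V$ is locally Lipschitz, and $\theta$ is progressive with $\int_0^t|\theta_s|^2\md s<\infty$ almost surely for all $t$. We call $\lambda$ the \emph{drift} and $\Sigma=\sigma\sigma^T$ the \emph{diffusion matrix}.
\end{defn}

Thus the drift needs to be regular only in the directions that the noise does not reach. If $\Sigma$ is positive definite, we may take $b=0$, and every progressive drift with locally square integrable paths is allowed. We assume neither growth conditions nor uniqueness for (\ref{eq:model}). The \emph{regular} It\^o processes of \citep{MH} are the admissible processes for which $\sigma$ is constant and invertible and $\lambda$ is continuous and adapted to the filtration of $X$.

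For $S\subseteq V$, let $X^S_{[0,t]}$ be the path of the coordinates in $S$ up to time $t$, and let $\F^S_t$ be the completion of $\bigcap_{t'>t}\sigma(X^S_{[0,t']})$.

\begin{defn}[Local independence \citep{MH}]
Let $A,B,C\subseteq V$. We say that $B$ is \emph{locally independent} of $A$ given $C$, written $A\not\to B\mid C$, if for all $\beta\in B$ and $t\ge0$,
$$
E(\lambda^\beta_t\mid\F^{A\cup C}_t)=E(\lambda^\beta_t\mid\F^C_t)\quad\text{almost surely.}
$$
\end{defn}

Whenever we speak of local independence, we assume $E|\lambda^\beta_t|<\infty$ so that the definition makes sense.

\section{Directed correlation graphs}
\label{sec:graphs}

We use the terminology of \citep{MH}. A \emph{directed correlation graph} (cDG) on $V$ has directed edges, $\alpha\to\beta$, and blunt edges, $\alpha\blunt\beta$. Directed cycles and directed loops are allowed. For $S\subseteq V$, let $\pa(S)$ be the set of nodes with a directed edge into a node of $S$, and let $\an(S)\supseteq S$ be the set of ancestors of $S$.

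An occurrence of a nonendpoint node on a walk is a \emph{collider} if each of the two adjacent edges is blunt or points into it. Otherwise it is a \emph{noncollider}. A walk is \emph{open} given $C$ if all its colliders are in $\an(C)$ and none of its noncolliders is in $C$.

\begin{defn}[Separation]
For disjoint $A,B,C$, we say that $A$ and $B$ are \emph{$m$-separated} given $C$ if no walk between $A$ and $B$ is open given $C$. For arbitrary $A,B,C$, we say that $B$ is \emph{$\mu$-separated} from $A$ given $C$ if no walk from $A\setminus C$ to $B$ is open given $C$ and ends with a directed edge pointing into its final node.
\end{defn}

If blunt edges are drawn as bidirected edges, then $m$-separation is the $d$-separation of \citep{BM}.

\begin{defn}[Compatible graph]
\label{def:comp}
A cDG is \emph{compatible} with an admissible process if the following holds for all $\alpha,\beta\in V$.
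\begin{enumerate}
\item[(i)] $\lambda^\beta$ is progressive for $(\F^{\pa(\beta)}_t)$, and $b_\beta$ depends only on the coordinates in $\pa(\beta)$.
\item[(ii)] $\Sigma_{\alpha\beta}$ depends only on the coordinates in $\{\alpha,\beta\}\cup\pa(\{\alpha,\beta\})$, and it vanishes unless $\alpha=\beta$ or $\alpha\blunt\beta$.
\item[(iii)] $X_0^S$ and $X_0^{S'}$ are independent whenever $S$ and $S'$ are disjoint and not joined by a blunt edge.
\end{enumerate}
\end{defn}

Suppose that $\theta=0$ and that the initial values are independent. We get a compatible graph by drawing $\alpha\to\beta$ when $b_\beta$ or row $\beta$ of $\sigma$ depends on $x_\alpha$, and $\alpha\blunt\beta$ when $\alpha\ne\beta$ and $\Sigma_{\alpha\beta}\not\equiv0$. For constant $\sigma$, this is the canonical local independence graph of \citep{MH}.

\subsection{A global Markov property}

\begin{thm}
\label{thm:main}
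Let $X$ be an admissible It\^o process and let $\D$ be a compatible cDG. Let $A,B,C\subseteq V$, and assume that the null space of $\Sigma_{CC}(x)$ is the same for all $x\in\mathcal X$.
\begin{enumerate}
\item[(a)] If $A,B,C$ are disjoint and $A$ and $B$ are $m$-separated given $C$ in $\D$, then
$$X^A_{[0,t]}\indep X^B_{[0,t]}\mid X^C_{[0,t]}\quad\text{for all }t\ge0 .$$
\item[(b)] If $B$ is $\mu$-separated from $A$ given $C$ in $\D$, then $A\not\to B\mid C$.
\end{enumerate}
\end{thm}

Part (a) is proved in Appendix \ref{app:proof}. We sample the process on a grid whose spacing grows exponentially in time, and we add a small amount of artificial noise to the increments. The noise hides the errors made when each side of the separation sees the other only at the grid points. A first-order expansion of the transition density then shows that the law of the noisy sample is close in total variation to a law that factorizes.

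\begin{proof}[Proof of (b) from (a)]
Fix $\beta\in B$ and put $A'=A\setminus C$ and $B'=\pa(\beta)\setminus C$. These sets are disjoint, because an edge from $A'$ into $\beta$ would violate $\mu$-separation. They are $m$-separated given $C$, because an open walk from $A'$ to $\gamma\in B'$ stays open when we append $\gamma\to\beta$. For $t'>t$, the variable $\lambda^\beta_t$ is almost surely a function of $X^{B'\cup C}_{[0,t']}$. Hence (a) gives
$$E(\lambda^\beta_t\mid X^{A\cup C}_{[0,t']})=E(\lambda^\beta_t\mid X^C_{[0,t']}).$$
Let $t'\downarrow t$ and use reverse martingale convergence.
\end{proof}

\begin{cor}
\label{cor:all}
If the null space of $\Sigma(x)$ is constant, then (a) and (b) hold for all $A,B,C$. This is so if $\Sigma$ is positive definite, and it is so if $\Sigma$ is constant, whatever its rank.
\end{cor}

\begin{proof}
As $\Sigma$ is positive semidefinite, $\Sigma_{CC}v=0$ if and only if $v$, extended by zeros, is in the null space of $\Sigma$.
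\end{proof}

The corollary contains the Ornstein-Uhlenbeck theorem of \citep{MH}, now with singular $\Sigma$ and non-Gaussian initial values allowed. It also applies to second-order systems in which the velocities have a positive definite, state-dependent diffusion matrix and the positions have no noise.

\section{The role of the assumptions}
\label{sec:ass}

\subsection{Graphs defined pairwise}

For a regular It\^o process, a \emph{local independence graph} in the sense of \citep{MH} is a cDG with two properties. First, $\alpha\not\to\beta\mid V\setminus\{\alpha\}$ whenever the edge $\alpha\to\beta$ is absent. Second, $\Sigma_{\alpha\beta}=0$ whenever $\alpha\neq\beta$ are not joined by a blunt edge. The first property removes one nonparent at a time, whereas Definition \ref{def:comp} removes all of them at once. The next result bridges this gap and proves the conjecture of \citep{MH}.

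\begin{prop}
\label{prop:pair}
Let $X$ be a regular It\^o process with independent initial values, and assume that
\begin{equation}
\label{eq:nov}
E\exp\Big(-\int_0^t(\sigma^{-1}\lambda_s)^T\md W_s-\frac12\int_0^t|\sigma^{-1}\lambda_s|^2\md s\Big)=1\quad\text{for all }t,
\end{equation}
as follows from Novikov's condition. Then every local independence graph is compatible with $X$, and $\mu$-separation in it implies local independence.
\end{prop}

\begin{proof}
Fix $t'>0$. By (\ref{eq:nov}), there is an equivalent measure under which $\bar W=\sigma^{-1}(X-X_0)$ is a Brownian motion on $[0,t']$, independent of $X_0$. Let $\mathsf E_S$ be the conditional expectation given $X^S_{[0,t']}$ under this measure. Let $\Pi_S$ be the orthogonal projection onto the span of the rows of $\sigma$ indexed by $S$. For $g\in L^2([0,t'];\R^V)$, put $\mathcal E(g)=\exp(\int g^T\md\bar W-\frac12\|g\|^2)$. For bounded $f$,
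$$
\mathsf E_S\big(f(X_0)\mathcal E(g)\big)=E\big(f(X_0)\mid X_0^S\big)\,\mathcal E(\Pi_Sg).
$$
The rows of $\sigma$ are linearly independent, so $(\Pi_S\Pi_{S'})^n\to\Pi_{S\cap S'}$. The initial values are independent, and the variables $f(X_0)\mathcal E(g)$ span a dense subspace of the square integrable functions of $X_{[0,t']}$. Therefore $(\mathsf E_S\mathsf E_{S'})^n\to\mathsf E_{S\cap S'}$ strongly. In particular, a variable that is almost surely a function of $X^S_{[0,t']}$, and also of $X^{S'}_{[0,t']}$, is almost surely a function of $X^{S\cap S'}_{[0,t']}$.

For each $\alpha\notin\pa(\beta)$, the variable $\lambda^\beta_t$ is $\F^{V\setminus\{\alpha\}}_t$-measurable. Apply the above repeatedly for each $t'>t$. It follows that $\lambda^\beta_t$ is $\F^{\pa(\beta)}_t$-measurable. As $\lambda$ is continuous, the graph is compatible with $b=0$, and Corollary \ref{cor:all} applies.
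\end{proof}

Condition (\ref{eq:nov}) cannot simply be dropped, not even when $\sigma=I$.

\begin{exmp}
Let $(X^1,X^2)$ be a planar Brownian motion started at $0$ and conditioned on $X^1_1X^2_1>0$. Its drift is $0$ for $t\ge1$. For $t<1$ it is $\nabla\log h(t,X^1_t,X^2_t)$, where
$$
h(t,x)=\Phi(u_1)\Phi(u_2)+\Phi(-u_1)\Phi(-u_2),\qquad u=x/\sqrt{1-t},
$$
and $\Phi$ is the standard normal distribution function. The drift is integrable for each $t$. It tends to $0$ as $t\uparrow1$, because $X^1_1$ and $X^2_1$ are nonzero and have the same sign, $\varsigma$. Let $X^3_0=0$ and $\md X^3_t=(t-1)_+\varsigma\md t+\md W^3_t$, with $W^3$ an independent Brownian motion. Then $X$ is regular.

We can read $\varsigma$ from either $X^1$ or $X^2$. Hence the graph with all loops and the edges $1\to2$ and $2\to1$ is a local independence graph. In it, $3$ is $\mu$-separated from $1$ given $3$. For $t>1$, however, $\lambda^3_t$ is $\F^{\{1,3\}}_t$-measurable but not $\F^{\{3\}}_t$-measurable, since the two values of $\varsigma$ give equivalent laws for $X^3$ on bounded intervals.
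\end{exmp}

\subsection{Regularity of the drift}

For singular noise we assumed that $b$ is locally Lipschitz. The following example shows that H\"older continuity of any order below one is insufficient, even together with uniqueness of solutions. It realizes a static feedback system of the kind found by Spirtes \citep{spirtes} as an ordinary differential equation.

\begin{exmp}
Fix $p>2$. Consider coordinates $T,a_1,a_2,u_1,u_2,Y_1,Y_2,Z$, with $|a_i|<1$, that satisfy $\dot T=1$, $\dot a_i=\dot u_i=0$, $\dot Z=a_2$, and
$$
\dot Y_1=pT^{p-1}\big(u_1+a_1\sin(Y_2/T^p)\big),\qquad
\dot Y_2=pT^{p-1}\big(u_2+a_2\sin(Y_1/T^p)\big),
$$
with $\dot Y_i=0$ when $T\le0$. The vector field is smooth for $T\ne0$. It is locally H\"older of order $(p-1)/(p+1)$, because $T^{p-1}\sin(y/T^p)$ is $O(T^{p-1})$ and its derivatives are locally $O(T^{-2})$. Forward solutions are unique. Indeed, for two solutions that agree when $T=0$, the quantity $\Delta=\sup_{T>0}\max_i|Y_i-Y_i'|/T^p$ is finite and satisfies $\Delta\le\max_i|a_i|\,\Delta$.

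Start $T,Y_1,Y_2,Z$ at $0$. Let each $u_i$ be standard normal and each $a_i$ uniform on $\{0,\frac12\}$, all independent. Then $Y_i(t)=y_it^p$, where $y_1=u_1+a_1\sin y_2$ and $y_2=u_2+a_2\sin y_1$. Given $(a_1,a_2)$, the pair $(y_1,y_2)$ has the density
$$
\Phi'(y_1-a_1\sin y_2)\,\Phi'(y_2-a_2\sin y_1)\,(1-a_1a_2\cos y_1\cos y_2).
$$
The conditional odds ratio of $a_1$ and $a_2$ given the paths of $C=\{T,Y_1,Y_2\}$ is thus $1-\frac14\cos y_1\cos y_2$, which is almost surely different from $1$. In the graph read off from the equations, $a_1$ and $a_2$ are $m$-separated given $C$, and $Z$ is $\mu$-separated from $a_1$ given $C$. Both conclusions of Theorem \ref{thm:main} therefore fail.
\end{exmp}

\section{Conclusion}

Separation in a directed correlation graph implies conditional independence of paths, and local independence, for nonlinear It\^o processes with correlated, state-dependent and degenerate noise. The results of \citep{MH} on Markov equivalence concern only the graphs, so they are relevant to all of these processes.

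We have not obtained the theorem for every equation with Lipschitz coefficients. Our proof needs $\sigma$ to be a continuously differentiable function of the current state, and it needs the null space of $\Sigma_{CC}$ to be constant. If that null space varies, the discretization error has a martingale part in the noise-free directions, and our artificial noise is too weak to hide it. We have neither a proof nor a counterexample in that case.

\appendix

\section{Separation splits the graph}

The following is a form of the augmentation criterion \citep{richardson,MH}.

\begin{lem}
\label{lem:split}
If $A$ and $B$ are $m$-separated given $C$, then there are disjoint sets $V_1\supseteq A$ and $V_2\supseteq B$, not joined by a blunt edge, such that $C\subseteq V_1\cup V_2$ and $\pa(V_i)\subseteq V_i\cup C$ for $i=1,2$.
\end{lem}

\begin{proof}
Let $U=\an(A\cup B\cup C)$. Partition $U$ into the components $D$ formed by the blunt edges within $U$, and put $\bar D=D\cup\pa(D)\subseteq U$. Call two nodes of $U\setminus C$ linked if they belong to a common $\bar D$. Distinct linked nodes are joined by a walk in $U$ whose nonendpoint nodes are all colliders. Let $A'\supseteq A$ be the set of nodes that can be reached from $A$ by links.

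Suppose that $A'$ meets $B$. Then some walk in $U$ between $A$ and $B$ has no noncollider in $C$. Choose such a walk with the fewest colliders outside $\an(C)$. If $\gamma$ is one of these colliders, there is a directed path from $\gamma$ to $A\cup B$ that avoids $C$. Substituting it for the part of the walk between $\gamma$ and the set that it reaches lowers the number of such colliders. Hence there are none and the walk is open, a contradiction.

Let $V_1$ be the union of the components $D$ for which $\bar D$ meets $A'$, and let $V_2=U\setminus V_1$. Then $A'\subseteq V_1$ and $V_1\cup\pa(V_1)\subseteq A'\cup C$. It follows that $B\subseteq V_2$ and $\pa(V_2)\subseteq U\setminus A'\subseteq V_2\cup C$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(a)}
\label{app:proof}

Fix $t>0$, and take $V_1$ and $V_2$ from Lemma \ref{lem:split}. For $t=0$ the claim follows from Definition \ref{def:comp}(iii). We will show that
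\begin{equation}
\label{eq:goal}
X^{V_1}_{[0,t]}\indep X^{V_2}_{[0,t]}\mid X^C_{[0,t]} .
\end{equation}

We write $\|P-Q\|$ for the total variation norm, and $H(p,r)=\|\sqrt p-\sqrt r\|_2$ for the Hellinger distance between finite measures. Recall that $H^2$ is jointly convex, decreases under a common convolution, and is bounded by the relative entropy for probability measures. By convexity, if $G$ is standard normal and independent of $(U,U')$, then
\begin{equation}
\label{eq:shift}
H^2\big(\mathrm{law}(U+\sqrt vG),\mathrm{law}(U'+\sqrt vG)\big)\le E|U-U'|^2/(4v).
\end{equation}

The next lemma is known; for the second part see also \citep{lauritzen}.

\begin{lem}
\label{lem:ci}
Let $\mathcal A_1,\mathcal A_2\supseteq\mathcal C$ be $\sigma$-algebras such that $\mathcal A_1\indep\mathcal A_2\mid\mathcal C$ under $Q$, and let $P$ be another probability measure.
\begin{enumerate}
\item[(i)] If $\md P=f_1f_2\md Q$, with $f_i\geq0$ measurable for $\mathcal A_i$, then $\mathcal A_1\indep\mathcal A_2\mid\mathcal C$ under $P$.
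\item[(ii)] If $\phi_i$ is $\mathcal A_i$-measurable and $|\phi_i|\le1$, then $E_P|\Cov_P(\phi_1,\phi_2\mid\mathcal C)|\le6\|P-Q\|$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), Bayes' formula gives $E_P(\phi_1\phi_2\mid\mathcal C)=\prod_iE_Q(\phi_if_i\mid\mathcal C)/E_Q(f_i\mid\mathcal C)$. For (ii), let $|\phi|\le1$, let $g$ be a version of $E_Q(\phi\mid\mathcal C)$ bounded by $1$, and let $s$ be the sign of $E_P(\phi\mid\mathcal C)-g$. Then
$$E_P|E_P(\phi\mid\mathcal C)-g|=\int s(\phi-g)\md(P-Q)\le2\|P-Q\| .$$
Apply this to $\phi_1,\phi_2,\phi_1\phi_2$ with versions $g_1,g_2,g_1g_2$.
\end{proof}

\subsection{Reduction to bounded coefficients}

This step uses the factorization of a Girsanov density, which is a familiar device in this area; see, e.g., \citep{LRW}.

Call a vector-valued or block diagonal matrix-valued function \emph{block-local} if its $i$th block depends only on the coordinates in $V_i\cup C$. By compatibility, the restrictions of $b$ and $\Sigma$ to $V_1\cup V_2$ are block-local. Let $\sigma_i$ consist of the rows $V_i$ of $\sigma$, with the coordinates outside $V_i\cup C$ frozen at fixed values. Then $\sigma_i\sigma_i^T=\Sigma_{V_iV_i}$. From now on we discard the other nodes, so that $V=V_1\cup V_2$, and we use the block-local factor $\sigma=\sigma_1\oplus\sigma_2$ of $\Sigma$.

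Let $\Ran$ be the range of $\Sigma_{CC}$. It is constant and is the direct sum of the ranges of the two blocks. Hence the Moore-Penrose inverse $\Sigma_{CC}^+$ is block-local and of class $C^1$. We replace $b$ by $b-\Sigma_{VC}\Sigma_{CC}^+b^C$. This preserves the local Lipschitz property, block-locality and the form of $\lambda$ in (\ref{eq:model}), and it ensures that $b^C\perp\Ran$.

\begin{prop}
\label{prop:core}
Let $b$ and $\sigma$ be bounded and block-local on $\R^V$. Assume that $b$ is Lipschitz and that $\sigma$ has a bounded, uniformly continuous derivative. Assume that $\Sigma_{CC}$ has the constant range $\Ran$ and is uniformly positive definite on $\Ran$, and that $b^C\perp\Ran$. If $\md X=b(X)\md s+\sigma(X)\md W$ and $X_0^{V_1}\indep X_0^{V_2}$, then (\ref{eq:goal}) holds.
\end{prop}

We prove the proposition in Section \ref{sec:disc} and first show that it suffices.

\begin{proof}[Proof of (\ref{eq:goal}) from Proposition \ref{prop:core}]
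Let $u=\Sigma(X)^+(\lambda-b(X))$, with blocks $u^1$ and $u^2$. By (\ref{eq:model}), $\Sigma(X)u=\lambda-b(X)$, and
$$I^i_s=\int_0^s(u^i_r)^T\Sigma_{V_iV_i}(X_r)u^i_r\md r$$
is finite. Up to a $\md s\otimes P$-null set, $u^i$ is a predictable functional of the path of $X^{V_i\cup C}$. We fix such a functional, and this defines $I^i$ on path space.

Take an open box with compact closure in $\mathcal X$ and a number $\nu>0$. Let $J_i$ be the set of paths for which the coordinates in $V_i$ stay in their sides of the box on $[0,t]$ and $I^i_t<\nu$. Put $J=J_1\cap J_2$. Let $\tau$ be the first time at which $X$ leaves the box or $\max_iI^i$ reaches $\nu$, so that $\{X\in J\}=\{\tau>t\}$. The stopped energies are bounded. Girsanov's theorem therefore gives an equivalent measure $P'$, with the same initial law, under which $X$ has drift $b(X)$ until $t\wedge\tau$. On $\{\tau>t\}$ we have $\md P/\md P'=f_1f_2$, where
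$$
f_i=\exp\Big(\int_0^t(u^i_s)^T\big(\mathrm dX_s-b(X_s)\md s\big)^{V_i}-\frac12I^i_t\Big).
$$
The integrand and the integrator are both adapted to $X^{V_i\cup C}$, so $f_i$ is almost surely a measurable function of $X^{V_i\cup C}_{[0,t]}$.

Choose a smooth map $\psi:\R^V\to\mathcal X$ that acts coordinatewise, is the identity on the box, and has components that are locally constant outside a compact interval. Then $b\circ\psi$ and $\sigma\circ\psi$ satisfy the assumptions of Proposition \ref{prop:core}. By martingale representation, on an extension of the space under $P'$ there is a Brownian motion that drives $X$ through the coefficient $\sigma$ until $t\wedge\tau$. Let $X'$ solve the equation with coefficients $b\circ\psi$ and $\sigma\circ\psi$, driven by this Brownian motion and started at $X_0$. Pathwise uniqueness gives $X'=X$ on $[0,t\wedge\tau]$, and hence $\{X'\in J\}=\{X\in J\}$.

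Consequently, the law of $X_{[0,t]}$ under $P(\,\cdot\mid X\in J)$ has a density proportional to $(1_{J_1}f_1)(1_{J_2}f_2)$ with respect to the law of $X'_{[0,t]}$. It satisfies (\ref{eq:goal}) by Proposition \ref{prop:core} and Lemma \ref{lem:ci}(i). As the box and $\nu$ increase, $P(X\in J)\to1$, and Lemma \ref{lem:ci}(ii) gives (\ref{eq:goal}) under $P$.
\end{proof}

\subsection{A short-time expansion}

Expansions of transition densities are classical for smooth coefficients; see, e.g., \citep{ait}. We need the first-order term in Hellinger distance, for coefficients of class $C^1$. The entropy estimate in the proof is of the kind developed by Bogachev, R\"ockner and Shaposhnikov \citep{BRS}. In this section, repeated indices are summed.

Fix $K_0\ge1$ and a bounded nondecreasing function $\omega$ with $\omega(0+)=0$. Consider $C^1$ maps $\Lambda$ from $\R^d$ to the symmetric $d\times d$ matrices such that
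\begin{equation}
\label{eq:class}
K_0^{-1}I\le\Lambda\le K_0I,\qquad|\nabla\Lambda|\le K_0,\qquad|\nabla\Lambda(z)-\nabla\Lambda(0)|\le\omega(|z|).
\end{equation}
Put $S=\Lambda(0)$ and $\Gamma(\xi)=\xi_j\partial_j\Lambda(0)$. Let $q$ be the density of $\mathcal N(0,S)$, and define the cubic polynomial
\begin{equation}
\label{eq:e}
e=\frac1{4q}\,\partial_j\partial_l(\Gamma_{jl}\,q).
\end{equation}

\begin{lem}
\label{lem:exp}
Let $\Xi$ be the diffusion started at $0$ with zero drift and diffusion matrix $\Lambda^\eps(\xi)=\Lambda(\eps\xi)$. Let $G$ be an independent standard normal vector, and fix $\rho>0$. The density $p$ of $\Xi_1+\rho\eps G$ satisfies
$$
\big\|\sqrt p-\sqrt q\,(1+\eps e/2)\big\|_2=o(\eps)\quad\text{as }\eps\to0,
$$
uniformly over $\Lambda$ satisfying (\ref{eq:class}).
\end{lem}

\begin{proof}
All constants and limits below are uniform in $\Lambda$. We first construct an approximate solution of the forward equation. For $0<s\le1$, let $q_s$ be the density of $\mathcal N(0,sS)$, and put
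$$
\mathcal L=\partial_s-\tfrac12S_{jl}\partial_j\partial_l,\qquad w_j=\tfrac s4\,\partial_l(\Gamma_{jl}q_s),\qquad y=\xi/\sqrt s .
$$
Since $\xi_jq_s=-sS_{jl}\partial_lq_s$, the function $w_j$ is $s^2$ times a fixed linear combination of second derivatives of $q_s$. As $\mathcal Lq_s=0$, we get
\begin{equation}
\label{eq:Lw}
\mathcal Lw_j=\tfrac12\partial_l(\Gamma_{jl}q_s).
\end{equation}
Moreover, $w_j$ is $sq_s$ times a quadratic polynomial in $y$.

Let $\chi_0$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For $R\ge1$, put $\chi=\chi_0(y/R)$ and
$$r_s=q_s+\eps\,\partial_j(\chi w_j).$$
Then $|r_s-q_s|+|\nabla(r_s-q_s)|\le K_R\,\eps q_s$. For small $\eps$, therefore, $r_s$ is a probability density and $r_s\ge q_s/2$. It converges weakly to the point mass at $0$ as $s\to0$. By (\ref{eq:Lw}), in the sense of distributions,
$$\partial_sr_s=\tfrac12\partial_j\partial_l(\Lambda^\eps_{jl}r_s)+\partial_jF_j,$$
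where
$$
F_j=\eps\mathcal L\big((\chi-1)w_j\big)-\tfrac12\partial_l\big((\Lambda^\eps-S-\eps\Gamma)_{jl}\,q_s\big)-\tfrac12\partial_l\big((\Lambda^\eps-S)_{jl}(r_s-q_s)\big).
$$
The matrix $\Lambda^\eps-S-\eps\Gamma$ is $O(\eps|\xi|\,\omega(\eps|\xi|))$, and its gradient is $O(\eps\,\omega(\eps|\xi|))$. Bounding the three terms in order gives
$$
\frac{|F|}{\eps q_s}\le K(1+|y|)^41_{\{|y|\ge R\}}+K(1+|y|)^2\omega(\eps|y|)+K_R\,\eps ,
$$
with $K$ independent of $R$. Hence
\begin{equation}
\label{eq:flux}
\lim_{R\to\infty}\limsup_{\eps\to0}\ \eps^{-2}\int_0^1\!\!\int\frac{|F|^2}{r_s}\md\xi\md s=0 .
\end{equation}

Next we compare $r_1$ with the law of $\Xi_1$. Let $f$ be smooth with compact support. The matrix $\Lambda^\eps$ is bounded, Lipschitz and uniformly elliptic. By Schauder theory \citep[Theorem IV.5.1]{LSU}, the equation $\partial_sg+\frac12\Lambda^\eps_{jl}\partial_j\partial_lg=0$ with $g(1,\cdot)=\exp f$ has a bounded $C^{1,2}$ solution with bounded derivatives. By It\^o's formula, $g$ is bounded away from $0$ and $g(0,0)=E\exp f(\Xi_1)$. For $\ell=\log g$ we obtain
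$$
\frac{\mathrm d}{\mathrm ds}\int\ell\,r_s=-\int\Big(\tfrac12(\nabla\ell)^T\Lambda^\eps\nabla\ell\;r_s+\nabla\ell\cdot F\Big)\le\frac{K_0}2\int\frac{|F|^2}{r_s}.
$$
Integration over $s$ bounds $\int fr_1-\log E\exp f(\Xi_1)$. The supremum of this expression over $f$ is the relative entropy of $r_1$ with respect to the law of $\Xi_1$. Thus
\begin{equation}
\label{eq:ent}
H^2\big(r_1,\mathrm{law}(\Xi_1)\big)\le\frac{K_0}2\int_0^1\!\!\int\frac{|F|^2}{r_s}.
\end{equation}

Finally, write $r_1=q+\eps\pi$. The function $\pi$ is Lipschitz and compactly supported, $|\pi|\le K_Rq$, and $\pi=qe$ on $\{|\xi|\le R\}$. Let a bar denote convolution with $\mathcal N(0,\rho^2\eps^2I)$. The bound (\ref{eq:ent}) also holds for $H^2(\bar r_1,p)$. As $|\bar\pi|\le K_R\bar q$, we have in $L^2$, for fixed $R$,
$$
\sqrt{\bar r_1}=\sqrt{\bar q}+\frac{\eps\bar\pi}{2\sqrt{\bar q}}+O(\eps^2)=\sqrt q+\frac{\eps\pi}{2\sqrt q}+o(\eps).
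$$
Here $\|\sqrt{\bar q}-\sqrt q\|_2=O(\eps^2)$, because the covariance changes by $\rho^2\eps^2I$, and $\bar\pi/\sqrt{\bar q}\to\pi/\sqrt q$ locally uniformly under a common Gaussian bound. Since $|\pi-qe|\le K(1+|\xi|)^31_{\{|\xi|\ge R\}}\,q$, we also have $\pi/\sqrt q\to e\sqrt q$ in $L^2$ as $R\to\infty$. Let $\eps\to0$ and then $R\to\infty$, and use (\ref{eq:flux}).
\end{proof}

\subsection{Factorization of a noisy discretization}
\label{sec:disc}

\begin{proof}[Proof of Proposition \ref{prop:core}]
The letter $K$ denotes constants that depend only on the coefficients and on $t$.

\medskip\noindent\emph{Step 1: a nondegenerate driving process.}
Let $\sigma_C$ consist of the rows $C$ of $\sigma$, and let $\Pi=\sigma_C^T\Sigma_{CC}^+\sigma_C$. This is a block-local orthogonal projection with $\sigma_C\Pi=\sigma_C$. Let $W'$ be an independent copy of $W$. By L\'evy's characterization and uniqueness in law, we may assume that
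$$\md X=b\md s+\sigma\Pi\md W+\sigma(I-\Pi)\md W' .$$
Write $X^C-X^C_0=Y+N$, where $Y\in\Ran$ and $N\in\Ran^\perp\subseteq\R^C$. Then $\md Y=\sigma_C\md W$ and $\md N=b^C\md s$. Put $Z=(Y,W')$, and identify its state space with $\R^d$ by an orthonormal basis that respects the two blocks. Then
$$
\md Z=a(X)\md(W,W'),\qquad\md X=c(X)\md s+L(X)\md Z+\md N .
$$
Here $a=\sigma_C\oplus I$, the vector $c$ is $b$ with its $C$-coordinates set to zero, $N$ is extended by zeros, and
$$L(x)(y,w)=\Sigma_{VC}\Sigma_{CC}^+\,y+\sigma(I-\Pi)\,w .$$
The functions $a$, $c$ and $L$ are bounded, Lipschitz and block-local. The $C$-part of $L(x)(y,w)$ is $y$. The matrix $\Lambda=aa^T$ is uniformly positive definite and has a bounded, uniformly continuous derivative.

\medskip\noindent\emph{Step 2: the noisy sample.}
For $\kappa\ge1$ and $\delta>0$, define
$$
t_0=0,\qquad h_k=\delta\exp(\kappa t_k),\qquad t_{k+1}=t_k+h_k,\qquad v_k=\sqrt\kappa\,h_k^2 .
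$$
Let $n$ be the last index with $t_n\le t$, and let $\delta$ be so small that $h_k\le1$ for $k\le n$. Let $G_k$ and $G'_k$ be standard normal in $\R^d$ and $\Ran^\perp$, independent of each other and of everything else. Put
$$
\xi_k=\frac{Z_{t_{k+1}}-Z_{t_k}+\sqrt{v_k}\,G_k}{\sqrt{h_k}},\qquad\zeta_k=N_{t_{k+1}}-N_{t_k}+\sqrt{v_k}\,G'_k .
$$
We call $(X_0,(\xi_k,\zeta_k)_{k<n})$ the \emph{data} and denote its law by $\mathbb P$. From the data, define $\tilde X_0=X_0$ and
$$
\tilde X_{k+1}=\tilde X_k+h_kc(\tilde X_k)+\sqrt{h_k}\,L(\tilde X_k)\xi_k+\zeta_k .
$$
Let $O=(\tilde X^C_k)_{k\le n}$. Note that $\tilde X^C_k$ is $X^C_{t_k}$ plus a sum of the artificial Gaussian errors. Thus $O$ is a function of $X^C_{[0,t]}$ and of noise that is independent of $X$.

Put $\Delta_k=E|\tilde X_k-X_{t_k}|^2$. For $t_k\le s\le t_{k+1}$ we have $E|\tilde X_k-X_s|^2\le2\Delta_k+Kh_k$. The It\^o isometry and the Lipschitz bounds then give $\Delta_{k+1}\le(1+Kh_k)\Delta_k+K(h_k^2+v_k)$. As $\Delta_0=0$,
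\begin{equation}
\label{eq:euler}
\Delta_k\le K\sqrt\kappa\sum_{j<k}h_j^2\le K\sqrt\kappa\,\delta\int_0^{t_k}\exp(\kappa s)\md s\le K\kappa^{-1/2}h_k .
\end{equation}
The small factor $\kappa^{-1/2}$ is the reason for using a growing step size.

\medskip\noindent\emph{Step 3: a kernel that factorizes.}
For $x\in\R^V$, let $\Lambda_x(z)=\Lambda(x+L(x)z)$. These maps satisfy (\ref{eq:class}) uniformly in $x$. Let $S_x,\Gamma_x,q_x,e_x$ be the associated objects. Then $S_x$ is Lipschitz in $x$, and $\Gamma_x$ is bounded and uniformly continuous in $x$.

Since $\Lambda$ is block diagonal, $q_x(\xi)=q^1_x(\xi^1)q^2_x(\xi^2)$ and $e_x=e^1_x+e^2_x$. Here $e^i_x$ is the part of the sum (\ref{eq:e}) in which both indices belong to block $i$. The $i$th block of $\Gamma_x(\xi)$ involves only the coordinates $V_i\cup C$ of $x$ and of $L(x)\xi$. Hence $e^i_x(\xi)$ depends only on $x^{V_i\cup C}$, on $\xi^i$ and on the $\Ran$-part of $\xi$. Also, $e^2_x$ is affine in $\xi^1$. Two integrations by parts therefore give
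\begin{equation}
\label{eq:orth}
\int q_xe^1_x=\int q_xe^2_x=\int q_xe^1_xe^2_x=0 .
\end{equation}

Let $\varphi_v$ be the density of $\mathcal N(0,vI)$ on $\Ran^\perp$. With $\eps=\sqrt{h_k}$, define
$$
\mathsf r_k(x;\xi,\zeta)=q_x(\xi)\,\big(1+\eps e^1_x(\xi)\big)_+\big(1+\eps e^2_x(\xi)\big)_+\,\varphi_{v_k}\big(\zeta-h_kb^C(x)\big).
$$
Without the positive parts, this would have integral $1$ by (\ref{eq:orth}). The positive parts matter only where $\eps(|e^1_x|+|e^2_x|)\ge1$. By Markov's inequality, the mass $z_k(x)$ of $\mathsf r_k(x;\cdot)$ thus satisfies
\begin{equation}
\label{eq:mass}
|z_k(x)-1|\le Kh_k^2 .
\end{equation}

Let $\mathbb Q$ be the finite measure on the data space with density $\prod_{k<n}\mathsf r_k(\tilde X_k;\xi_k,\zeta_k)$ with respect to the product of the law of $X_0$ and Lebesgue measure. Let $\mathcal A_i$ be generated by $O$ and block $i$ of the data. By the recursion in Step 2, each $\tilde X^{V_i\cup C}_k$ is $\mathcal A_i$-measurable, and $O$ determines the $\Ran$-part of each $\xi_k$. The density of $\mathbb Q$ is therefore a product of an $\mathcal A_1$-measurable and an $\mathcal A_2$-measurable function.

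This remains true if we use the standard normal distribution in place of Lebesgue measure. Under that reference measure, the two blocks of the data are independent. Moreover, $O$ consists of a function of the first block and a function of the second, so $\mathcal A_1\indep\mathcal A_2\mid O$ under the reference measure. By Lemma \ref{lem:ci}(i), the same holds under the normalization of $\mathbb Q$.

\medskip\noindent\emph{Step 4: comparison over one step.}
Condition on $X_0$, on both Brownian motions up to $t_k$, and on the earlier artificial errors. Write $x=X_{t_k}$, $\tilde x=\tilde X_k$, $h=h_k=\eps^2$ and $v=v_k$. Measure time, and the increments of $Z$ and $N$, from $t_k$. Let
$$\md\hat Z=a(x+L(x)\hat Z)\md(W,W'),\qquad\hat Z_0=0 .$$
We have $E|X_s-x-L(x)Z_s|^2\le Ks^2$ for $s\le h$. The It\^o isometry and Gronwall's inequality give $E|Z_h-\hat Z_h|^2\le Kh^3$. Also,
$$E|N_h-hb^C(\tilde x)|^2\le Kh^2(h+|x-\tilde x|^2).$$
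By (\ref{eq:shift}) and $v=\sqrt\kappa h^2$, the squared Hellinger distance between the conditional law of $(\xi_k,\zeta_k)$ and the law of
\begin{equation}
\label{eq:surr}
\big(\hat Z_h/\eps+\kappa^{1/4}\eps G_k,\ \ hb^C(\tilde x)+\sqrt v\,G'_k\big)
\end{equation}
is at most $K\kappa^{-1/2}(h+|x-\tilde x|^2)$.

The two components of (\ref{eq:surr}) are independent, and the second has the density $\varphi_v(\cdot-hb^C(\tilde x))$. The process $s\mapsto\hat Z_{hs}/\eps$ has diffusion matrix $\Lambda_x(\eps\,\cdot)$. By Lemma \ref{lem:exp}, the square root of the density of the first component is within $o(\eps)$ of $\sqrt{q_x}(1+\eps e_x/2)$ in $L^2$. This holds uniformly in $x$, for fixed $\kappa$.

The maps $(S,\Gamma)\mapsto\sqrt q$ and $(S,\Gamma)\mapsto e\sqrt q$ are Lipschitz into $L^2$ on the relevant compact parameter set. Replacing $x$ by $\tilde x$ therefore costs at most $K|x-\tilde x|+\eps\,\omega_1(|x-\tilde x|)$ in $L^2$, where $\omega_1$ is a bounded modulus of continuity. Lastly, for all real $u_1$ and $u_2$,
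$$\sqrt{(1+u_1)_+(1+u_2)_+}=1+(u_1+u_2)/2+O(u_1^2+u_2^2).$$
Altogether, the squared Hellinger distance between the conditional law of $(\xi_k,\zeta_k)$ and $\mathsf r_k(\tilde x;\cdot)$ is at most
$$
K\big(\kappa^{-1/2}h+|x-\tilde x|^2+h\,\omega_1(|x-\tilde x|)^2\big)+o(h).
$$

Let $p_k$ be the conditional density of $(\xi_k,\zeta_k)$ given only the earlier data. It is strictly positive. Put $H_k=H(p_k,\mathsf r_k(\tilde X_k;\cdot))$. Since $\tilde X_k$ is a function of the earlier data, convexity shows that $EH_k^2$ is at most the expectation of the last display. We now use (\ref{eq:euler}), which also shows that $\max_kE\,\omega_1(|X_{t_k}-\tilde X_k|)^2\to0$ as $\delta\to0$. We obtain
$$
\limsup_{\delta\to0}\sum_{k<n}EH_k^2\le K\kappa^{-1/2}.
$$
Choose a sequence of pairs $(\kappa,\delta)$ along which $\max_{k\le n}h_k\to0$ and $\sum_kEH_k^2\to0$. All remaining limits are taken along this sequence.

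\medskip\noindent\emph{Step 5: total variation.}
We use the standard argument based on the Hellinger process \citep[Chapter V]{JS}. Let $\ell_k=(\mathsf r_k(\tilde X_k;\xi_k,\zeta_k)/p_k(\xi_k,\zeta_k))^{1/2}$. Given the earlier data, $\ell_k-1$ has second moment $H_k^2$ and mean $(z_k(\tilde X_k)-1-H_k^2)/2$. It follows that $\sum_k(\ell_k-1)^2\to0$ in probability. Splitting $\sum_k(\ell_k-1)$ into a martingale and its compensator, and using (\ref{eq:mass}), shows that this sum also tends to $0$ in probability. Therefore
$$\md\mathbb Q/\md\mathbb P=\prod_k\ell_k^2\to1\quad\text{in probability.}$$
The total mass of $\mathbb Q$ tends to $1$ by (\ref{eq:mass}). Hence $\|\mathbb P-\mathbb Q\|\to0$, and the same is true for the normalization of $\mathbb Q$.

\medskip\noindent\emph{Step 6: the limit.}
Extend $\tilde X$ to $[0,t]$ as a step function. By (\ref{eq:euler}), its value at each fixed time converges in probability to that of $X$. For $i=1,2$, let $\phi_i$ be a continuous function of finitely many values of $X^{V_i}$ on $[0,t]$, with $|\phi_i|\le1$. Let $\tilde\phi_i$ be the same function of $\tilde X^{V_i}$. It is $\mathcal A_i$-measurable and converges to $\phi_i$ in $L^2$. Steps 3 and 5 and Lemma \ref{lem:ci}(ii) give $E|\Cov(\tilde\phi_1,\tilde\phi_2\mid O)|\to0$, and so
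$$E|\Cov(\phi_1,\phi_2\mid O)|\to0 .$$

Let $f$ be a bounded function of $X$ and put $g=E(f\mid X^C_{[0,t]})$. Since $O$ is a function of $X^C_{[0,t]}$ and independent noise, $E(f\mid O)=E(g\mid O)$. We can approximate $g$ in $L^2$ by bounded continuous functions of finitely many values of $X^C$, and each of these is the $L^2$-limit of functions of $O$. Hence $E(f\mid O)\to g$ in $L^2$. Applying this to $\phi_1$, $\phi_2$ and $\phi_1\phi_2$ gives
$$\Cov(\phi_1,\phi_2\mid X^C_{[0,t]})=0\quad\text{almost surely.}$$
The monotone class theorem now yields (\ref{eq:goal}).
\end{proof}

\end{document}
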